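\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Abf}{\mathbf A}
\newcommand{\Cbf}{\mathbf C}
\newcommand{\ii}{\mathbf i}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
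\numberwithin{equation}{section}

\title[Well-definedness for generalized complex tori]{A direct proof that the derived category of a generalized complex torus is well-defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antweiler, Cort\'es, Holstein, R\"oser and Witte define the derived category of a generalized complex torus by choosing a curved non-commutative Dolbeault algebra. Using T-duality and the non-commutative Grauert and Fourier--Mukai theorems of Antweiler and Block, they show that any two choices are cohesive Morita equivalent. We give a short proof of the same statement which uses none of these results. The equivalence is obtained by tensoring twice with a Schr\"odinger representation, without leaving the given torus. Finiteness follows from a Neumann series, and invertibility from the Taylor expansion of a Koszul complex.
\end{abstract}

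\maketitle
\tableofcontents

\section{Introduction}

\emph{Generalized complex (GC) geometry} \cite{Hit,Gua} has complex and symplectic geometry as its two extreme cases. One expects a GC manifold to carry a category of branes, given by coherent sheaves at one extreme and by a Fukaya category at the other. For translation invariant structures on a torus $V/\Gamma$, such a category was defined by Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW}. Their model is Block's description \cite{Blo10} of the derived category of a compact complex manifold by \emph{cohesive modules} over its Dolbeault algebra.

The definition involves a choice. A GC structure $\Jcal$ of even cotype can be written as
\begin{equation}\label{eq:presentation}
\Jcal=e^{\beta}e^{B}\Jcal_I\,e^{-B}e^{-\beta}
\end{equation}
for a complex structure $I$, a real bivector $\beta$ and a real two-form $B$. We call $(I,\beta,B)$ a \emph{presentation} of $\Jcal$. It determines a curved dg-algebra $\Abf(I,\beta,B)$, namely the Dolbeault algebra of $I$ with product deformed by $\beta$ and with curvature $2\pi\ii B^{0,2}$. The category $\Dcal(\Jcal)$ is the dg-category $\Pcal_{\Abf(I,\beta,B)}$ of cohesive modules over this algebra. Different presentations typically give non-isomorphic algebras. The main result of \cite{ACHRW}, which we reprove here, says that they give the same category.

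\begin{maintheorem}
Let $\Jcal$ be a translation invariant GC structure on $V/\Gamma$. The algebras $\Abf_1$, $\Abf_2$ of any two presentations of $\Jcal$ are cohesive Morita equivalent, and $\Pcal_{\Abf_1}$, $\Pcal_{\Abf_2}$ are $A_\infty$-quasi-equivalent. Hence for $\Jcal$ of even cotype, $\Dcal(\Jcal)$ is well-defined up to $A_\infty$-quasi-equivalence.
\end{maintheorem}

Here is the idea of the proof. By interposing a third presentation we may assume that $\sigma=\beta_1-\beta_2$ is non-degenerate. Tensoring with the Schr\"odinger representation of $(V^*,\sigma)$ then turns modules for the product $\beta_2$ into modules for the product $\beta_1$. A short piece of linear algebra shows that it also turns the curvature $B_2$ into $B_1$. Two things remain to be checked.
\begin{enumerate}
\item \emph{The functor preserves cohesive modules up to homotopy.} On high Fourier modes $\dbar$ dominates the rest of the differential, so these modes cancel in pairs. Only finitely many modes are left.
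\item \emph{The functor is invertible.} Composing it with the functor for $-\sigma$ gives, after a Fourier transform, the Dolbeault--Koszul complex of the origin in $\CC^n$. This complex is explicitly contractible on functions that are flat at the origin. On Taylor series it reduces to the polynomial Poincar\'e lemma and the polynomial Koszul complex.
\end{enumerate}

\subsection{Relation to other work}
The proof in \cite[Section 7.1]{ACHRW} compares both presentations with a generic presentation of the T-dual structure on $V^*/\Gamma^*$. It then applies the non-commutative Fourier--Mukai theorem of Antweiler and Block \cite{AB}, which completes and extends Block's earlier work \cite{Blo06}. That theorem rests on a Grauert theorem for Fr\'echet--Fredholm algebras, proved in \cite{AB} by means of Banach completions, a regularity theorem in the style of Uhlenbeck, and Fredholm theory over Banach algebras.

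We keep the idea of a generic intermediate presentation from \cite{ACHRW}, but take it on the same torus. The non-linear T-duality equations are thereby replaced by Lemma \ref{lem:key}. Proposition \ref{prop:finite} is the case of tori of the Grauert theorem of \cite{AB}, and we prove it directly from one estimate. We do not reprove the general theorems of \cite{AB}, nor the further results of \cite{ACHRW} on integral invariance and odd cotype.

The individual tools are known. Heisenberg modules serve as Fourier--Mukai kernels in \cite{PS,Blo06,AB}, and inverting a kernel by comparing a composite with the diagonal goes back to Mukai \cite{Muk}. Separating flat functions from Taylor series is a classical device \cite{Mal}, and the contraction on flat functions is the Bochner--Martinelli one. Lemma \ref{lem:cancel} is Gaussian elimination, the simplest case of homological perturbation. The modules $G(Y)$ are taken from Positselski \cite{Pos}, and cohesive modules are compared with free ones in \cite{CHL}. The last step of Proposition \ref{prop:finite} is a variant of Block's quasi-representability theorem \cite{Blo10}.

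We quote four classical facts, each stated where it is used: Rieffel's theorem that Heisenberg modules are finitely generated projective, Borel's lemma, the splitting of idempotents of perfect complexes over a ring, and the $A_\infty$-invertibility of quasi-equivalences.

\subsection{Organization of the paper}
Section \ref{sec:GC} contains the linear algebra of presentations. In Section \ref{sec:cohesive} we recall cohesive modules and prove the finiteness statement. In Section \ref{sec:kernels} we construct the functors and compute their composite. The theorem is deduced in Section \ref{sec:main}.

\subsection{Conventions}
We fix a real vector space $V$ of dimension $2n$ and a lattice $\Gamma\subset V$, with dual lattice $\Gamma^*\subset V^*$. Two-forms and bivectors are regarded as maps by $Bv=B(v,-)$ and $\beta\xi=\beta(\xi,-)$, and are extended complex bilinearly. Commutators are graded and the Koszul sign rule is in force. We write $\hot$ for the completed projective tensor product. For a Fr\'echet space $E$, the space of $E$-valued Schwartz functions is $\Scal(\RR^m,E)=\Scal(\RR^m)\hot E$.

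\subsection{Statement on AI use}
The argument and the text of this paper were produced by an AI system.

\section{Presentations of generalized complex structures}\label{sec:GC}

In this section we describe presentations by isotropic subspaces. We then derive the one identity between two presentations that the proof requires.

\subsection{Invariant isotropic subspaces}
Give $\VV=V\oplus V^*$ the quadratic form $\langle v+\xi,v+\xi\rangle=\xi(v)$. A \emph{translation invariant GC structure} on $V/\Gamma$ is an orthogonal map $\Jcal$ of $\VV$ with $\Jcal^2=-1$. If $L\subset \VV_\CC$ is its $+\ii$-eigenspace, its \emph{cotype} is $n-\dim_\CC(L\cap V^*_\CC)$. The operators in \eqref{eq:presentation} are
\[
\Jcal_I=\begin{pmatrix}I&0\\0&-I^*\end{pmatrix},\qquad
e^B=\begin{pmatrix}1&0\\B&1\end{pmatrix},\qquad
e^\beta=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}.
\]
The isotropic complements of $V$ in $\VV$ are exactly the subspaces $e^\beta V^*$ with $\beta\in\Wedge^2V$.

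\begin{lemma}\label{lem:invariant}
A bivector $\beta$ belongs to a presentation of $\Jcal$ if and only if $e^\beta V^*$ is $\Jcal$-invariant.
\end{lemma}
\begin{proof}
The operator $e^B\Jcal_Ie^{-B}=\left(\begin{smallmatrix}I&0\\BI+I^*B&-I^*\end{smallmatrix}\right)$ preserves $V^*$, which gives one direction. Conversely, suppose $e^{-\beta}\Jcal e^\beta$ preserves $V^*$. Then it has the form $\left(\begin{smallmatrix}I&0\\ \Omega&-I^*\end{smallmatrix}\right)$ with $\Omega$ skew, $I^2=-1$ and $\Omega I=I^*\Omega$. Hence $B=-\frac12\Omega I$ is skew and satisfies $BI+I^*B=\Omega$.
\end{proof}

Regard $\VV$ as a complex vector space by means of $\Jcal$. Then $\langle\cdot,\cdot\rangle$ is the real part of a Hermitian form. So $\VV=\VV_+\oplus\VV_-$ is an orthogonal sum of a positive and a negative definite complex subspace, of equal dimension. The invariant maximal isotropic subspaces are the graphs of the complex linear anti-isometries $g\colon\VV_+\to\VV_-$.

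The next lemma, from \cite[Section 2.2]{ACHRW}, only ensures that there is a category to speak of. We include a proof for completeness.

\begin{lemma}\label{lem:exist}
A GC structure of even cotype has a presentation.
\end{lemma}
\begin{proof}
The two-form $\Omega=\langle\Jcal\cdot,\cdot\rangle$ on $V$ has kernel $U=V\cap\Jcal V$, of real dimension $2\dim_\CC(L\cap V_\CC)$. As $\dim V$ is even, $V_\CC$ and $V_\CC^*$ lie in the same family of maximal isotropic subspaces. Therefore
\[
\dim_\CC(L\cap V_\CC)\equiv\dim_\CC(L\cap V^*_\CC)\equiv n \pmod 2 .
\]
So $V=U\oplus V'$ with $(V',\Omega)$ symplectic of dimension divisible by four. In particular $\Omega|_{V'}$ is the real part of a complex symplectic form for some complex structure $I'$ on $V'$, and then $\Omega(v,I'v)=0$.

It follows that $\{\Jcal v-I'v: v\in V'\}$ is an invariant isotropic complement of $V'$ in the non-degenerate subspace $V'\oplus\Jcal V'$. In $(V'\oplus\Jcal V')^\perp$ the subspace $U$ is invariant and maximal isotropic. It is thus the graph of some $g$, and the graph of $-g$ is an invariant isotropic complement. Apply Lemma \ref{lem:invariant} to the sum of the two complements.
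\end{proof}

\subsection{Transverse presentations}
We call two presentations $(I_j,\beta_j,B_j)$, $j=1,2$, of $\Jcal$ \emph{transverse} if $\beta_1-\beta_2$ is invertible. Equivalently, $e^{\beta_1}V^*\cap e^{\beta_2}V^*=0$.

\begin{lemma}\label{lem:third}
For any two presentations of $\Jcal$ there is a third which is transverse to both.
\end{lemma}
\begin{proof}
Let $e^{\beta_j}V^*$ be the graph of $g_j$. For small real $t$ the graph of $e^{\ii t}g_1$ is still a complement of $V$, so it comes from a presentation by Lemma \ref{lem:invariant}. It meets the graph of $g_j$ trivially unless $e^{\ii t}$ is one of the finitely many eigenvalues of $g_1^{-1}g_j$.
\end{proof}

Write $V_j^{0,1}\subset V_\CC$ for the $-\ii$-eigenspace of $I_j$.

\begin{lemma}\label{lem:key}
For transverse presentations put $\sigma=\beta_1-\beta_2$ and $\omega=\sigma^{-1}\in\Wedge^2V^*$. Then for all $v_j,w_j\in V_j^{0,1}$,
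\[
\omega(v_1,w_2)=0,\qquad \omega(v_1,w_1)=-B_1(v_1,w_1),\qquad \omega(v_2,w_2)=B_2(v_2,w_2).
\]
\end{lemma}
\begin{proof}
For either value of $j$, the $-\ii$-eigenspace of $\Jcal$ consists of the vectors $e^{\beta_j}(v+B_jv+\alpha)$, where $v\in V_j^{0,1}$ and $\alpha\in V^*_\CC$ annihilates $V_j^{0,1}$. If $\xi$ annihilates $V_2^{0,1}$, this eigenspace therefore contains
\[
e^{\beta_2}\xi=e^{\beta_1}(-\sigma\xi+\xi).
\]
Hence $v_1=-\sigma\xi$ lies in $V_1^{0,1}$, and $\xi=-\omega v_1$ agrees with $B_1v_1$ on $V_1^{0,1}$. By a dimension count every $v_1\in V_1^{0,1}$ arises in this way. This proves the first two identities. Exchanging the indices replaces $\omega$ by $-\omega$ and gives the third.
\end{proof}

\section{Cohesive modules}\label{sec:cohesive}

In this section we recall the algebras and modules that occur in the theorem, following \cite{Blo10,ACHRW}. We then show that tensor products of cohesive bimodules are cohesive up to homotopy.

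\subsection{Generalized Dolbeault algebras}
For $\beta\in\Wedge^2V$ let $A_\beta$ be the Fr\'echet algebra of series $\sum_{\gamma\in\Gamma^*}f_\gamma u_\gamma$ with rapidly decreasing complex coefficients and product
\[
u_\gamma u_\delta=e^{\pi\ii\beta(\gamma,\delta)}u_{\gamma+\delta}.
\]
For a complex structure $I$ let $P=(V^{0,1})^*$ be the space of constant $(0,1)$-forms. Restriction $\xi\mapsto\xi^{0,1}$ is a real linear isomorphism $V^*\to P$.

\begin{definition}
The \emph{generalized Dolbeault algebra} $\Abf=\Abf(I,\beta,B)$ is the graded algebra $A_\beta\otimes\Wedge P$ with curvature $h=2\pi\ii B^{0,2}$ and with the derivation given by
\[
\dbar u_\gamma=2\pi\ii\,\gamma^{0,1}u_\gamma,\qquad \dbar P=0 .
\]
An \emph{$\Abf$-module} is a graded Fr\'echet module, concentrated in finitely many degrees, with a continuous operator $D$ of degree one such that $[D,a]=\dbar a$ for $a\in\Abf$ and $D^2=h$. We say \emph{graded module} when $D$ is forgotten. A module is \emph{cohesive} if it is finitely generated and projective as a graded module.
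\end{definition}

Continuous graded $\Abf$-linear maps, with differential $[D,-]$, make the modules into a dg-category. We write $\simeq$ for homotopy equivalence in it and $\Pcal_\Abf$ for the full subcategory of cohesive modules. We call a module \emph{perfect} if it is homotopy equivalent to a cohesive one.

We have $\Abf(I,\beta,B)^{op}=\Abf(I,-\beta,-B)$. The completed tensor product of two generalized Dolbeault algebras is a generalized Dolbeault algebra of the product torus. So all these notions apply to \emph{$\Abf$-$\Abf'$-bimodules}, that is, to modules over $\Abf\hot(\Abf')^{op}$. Modules are the case $\Abf'=\CC$, the algebra of a point. We will form $X\hot_\Abf Y$ only when $X$, as a graded right module, is a direct summand of some $Z\hot\Abf$. It is then the corresponding summand of $Z\hot Y$.

If $X$ is cohesive, linear maps out of $X$ are automatically continuous. So $\Hom(X,-)$ can be computed without regard to topologies. It is exact and commutes with inverse limits. A closed map $f$ of degree zero is a \emph{weak equivalence} if $\Hom(X,f)$ is a quasi-isomorphism for every cohesive $X$. By the Yoneda lemma, a weak equivalence between perfect modules is a homotopy equivalence.

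\begin{definition}
A \emph{diagonal} $\Delta_\Abf$ is a cohesive resolution of the bimodule $\Abf$, that is, a cohesive bimodule with a weak equivalence $\Delta_\Abf\to\Abf$. Two algebras $\Abf_1,\Abf_2$ are \emph{cohesive Morita equivalent} if there are cohesive bimodules $R$ and $S$ with
\[
R\hot_{\Abf_2}S\simeq\Delta_{\Abf_1},\qquad S\hot_{\Abf_1}R\simeq\Delta_{\Abf_2}.
\]
\end{definition}

A diagonal is unique up to homotopy equivalence, again by the Yoneda lemma. That it exists and represents the identity functor will come out of the proof, see Remark \ref{rem:diagonal}.

\subsection{Tensor products}
The aim of this subsection is the following finiteness statement.

\begin{proposition}\label{prop:finite}
Let $\Abf,\Abf',\Abf''$ be generalized Dolbeault algebras. Let $X$ be a cohesive $\Abf'$-$\Abf$-bimodule and $Y$ a cohesive $\Abf$-$\Abf''$-bimodule. Then $M=X\hot_\Abf Y$ is a perfect module over $\Cbf=\Abf'\hot(\Abf'')^{op}$.
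\end{proposition}

A graded module $Y$ freely generates a module $G(Y)$. Its elements are the formal sums $y+Dy'$, and its structure is dictated by the rules $[D,a]=\dbar a$ and $D^2=h$. The map $s(y+Dy')=y'$ satisfies $[D,s]=1$, so $G(Y)$ is contractible. As a graded module, $G(Y)$ is an extension of $Y[-1]$ by $Y$. If $Y$ is finitely generated projective, the extension splits and $G(Y)$ is cohesive.

\begin{lemma}\label{lem:cancel}
Let $M$ be a module which decomposes as a graded Fr\'echet module into $M_0\oplus M_1\oplus M_2$. Suppose that $M_0$ is finitely generated projective and that the component $D_{21}\colon M_1\to M_2$ of $D$ has a continuous inverse. Then $M$ is perfect.
\end{lemma}
\begin{proof}
By hypothesis $M=M_0\oplus M_1\oplus DM_1$ topologically, and $N=M_1\oplus DM_1$ is a submodule isomorphic to $G(M_1)$. Let $p\colon M\to N$ be the projection along $M_0$. Then $[D,sp]\colon M\to N$ is closed and is the identity on $N$. So $M$ is the direct sum of the contractible module $N$ and the kernel of $[D,sp]$. As a graded module this kernel is $M/N\cong M_0$, so it is cohesive.
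\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
\emph{Step 1: free bimodules.} Suppose that $X$ and $Y$ are free as graded bimodules. Then $M=\Cbf\hot\Abf\otimes Z$ with $Z$ finite-dimensional, and
\[
D=\dbar_\Cbf+\dbar_\Abf+T,
\]
where $T$ is given by the differentials of the generators of $X$ and $Y$. An element of $M$ is a rapidly decreasing family $(m_\lambda)$, indexed by the Fourier modes $\lambda$ of $\Cbf\hot\Abf$. The $m_\lambda$ lie in the finite-dimensional space $\Wedge P_\Cbf\otimes\Wedge P_\Abf\otimes Z$, which we give the metric induced by Hermitian metrics on $P_\Cbf$, $P_\Abf$ and $Z$.

Expanding the differentials of the generators in Fourier series gives $T=\sum_\mu T_\mu$, where $T_\mu$ sends the mode $\lambda$ to the mode $\lambda+\mu$. The phases in the product have modulus one. So on every mode the norm of $T_\mu$ is at most a number $c_\mu$, which is independent of $\lambda$ and rapidly decreasing in $\mu$. Fix $c>\sum_\mu c_\mu$. For each $k\geq0$ choose, by dominated convergence, an $\varepsilon_k>0$ with $\sum_\mu(1+\varepsilon_k|\mu|)^kc_\mu\leq c$. The norms
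\[
\|m\|_k=\sum_\lambda(1+\varepsilon_k|\lambda|)^k\,|m_\lambda|
\]
define the topology of $M$. Since the weights are submultiplicative,
\begin{equation}\label{eq:estimate}
\|Tm\|_k\leq c\,\|m\|_k\qquad\text{for all }k.
\end{equation}

Let $\gamma$ denote the $\Abf$-component of $\lambda$, and let $M_0$ consist of the modes with $2\pi|\gamma^{0,1}|\leq 2c$. There are finitely many such $\gamma$, so $M_0$ is a finitely generated free graded $\Cbf$-module. On each of the other modes, $\dbar_\Abf$ is exterior multiplication by $2\pi\ii\gamma^{0,1}\neq0$. It maps the orthogonal complement of its kernel bijectively onto its kernel, multiplying lengths by $2\pi|\gamma^{0,1}|>2c$. The complements form a graded $\Cbf$-submodule $M_1$ and the kernels form a graded $\Cbf$-submodule $M_2$. We have $M=M_0\oplus M_1\oplus M_2$, and the projections do not increase any $\|\cdot\|_k$.

As $\dbar_\Cbf$ preserves the three summands, $D_{21}=\dbar_\Abf+T_{21}$. By \eqref{eq:estimate}, the operator $\dbar_\Abf^{-1}T_{21}$ on $M_1$ has norm at most $1/2$ for every $\|\cdot\|_k$. The Neumann series thus gives a continuous inverse of $D_{21}$, and $M$ is perfect by Lemma \ref{lem:cancel}.

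\emph{Step 2: direct summands.} In general, choose a graded bimodule $X'$ with $X\oplus X'$ free of finite rank. Then $X$ is a direct summand of $X\oplus X[-1]\oplus G(X')$, which is free as a graded bimodule. The same applies to $Y$. So $M$ is a direct summand of a module as in Step 1.

Consider the reduction $\overline M=M/\Cbf^{>0}M$, a bounded complex of Fr\'echet modules over the ring $\Cbf^0$. As a graded module,
\begin{equation}\label{eq:induced}
M\cong\Cbf\otimes_{\Cbf^0}\overline M .
\end{equation}
Indeed, the idempotent $e$ defining $M$ is conjugate to its part $e_0$ of form degree zero in $\Cbf$, by the unipotent operator $ee_0+(1-e)(1-e_0)$.

By Step 1, $\overline M$ is a homotopy retract of a bounded complex of finitely generated free $\Cbf^0$-modules. Over any ring, idempotents split in the homotopy category of bounded complexes of finitely generated projective modules \cite[Section 3]{BN}. Over $\Cbf^0$ all maps between such complexes are continuous. So there is a continuous homotopy equivalence $f\colon Q\to\overline M$ from such a complex $(Q,d)$.

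Add the contractible module $G(\Cbf\otimes_{\Cbf^0}Q[1])$ to $M$, and give $f$ the additional component $x\mapsto dx+Dx$. This preserves \eqref{eq:induced} and makes $f$ a degreewise split injection as well as a homotopy equivalence. Its cokernel is then contractible and splits off. Thus $\overline M=Q\oplus Q_1\oplus Q_2$, where the differential maps $Q_1$ isomorphically onto $Q_2$. In the corresponding decomposition of \eqref{eq:induced}, $D_{21}$ is an isomorphism plus terms which raise the form degree. It is therefore invertible, and Lemma \ref{lem:cancel} applies.
\end{proof}

\section{Heisenberg kernels}\label{sec:kernels}

In this section we fix two transverse presentations of $\Jcal$, with algebras $\Abf_j=A_{\beta_j}\otimes\Wedge P_j$, and construct functors between their modules. As before, $\sigma=\beta_1-\beta_2$ and $\omega=\sigma^{-1}$.

\subsection{The Heisenberg module}
Choose linear coordinates $\xi=(a,b)\in\RR^n\times\RR^n$ on $V^*$ in which $\sigma(\xi,\xi')=b\cdot a'-a\cdot b'$. On $H=\Scal(\RR^n)$ define, for $\xi\in V^*$ and $v\in V$,
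\[
r(\xi)=2\pi\ii\,a\cdot t+b\cdot\partial_t,\qquad
(W_\xi f)(t)=e^{2\pi\ii\,a\cdot(t+b/2)}f(t+b),\qquad
\nabla_v=r(\omega v).
\]
Since $\sigma(\omega v,\xi)=\xi(v)$, the canonical commutation relations read
\begin{equation}\label{eq:ccr}
\begin{gathered}
W_\xi W_{\xi'}=e^{\pi\ii\sigma(\xi,\xi')}W_{\xi+\xi'},\\
[\nabla_v,W_\xi]=2\pi\ii\,\xi(v)W_\xi,\qquad
[\nabla_v,\nabla_w]=-2\pi\ii\,\omega(v,w).
\end{gathered}
\end{equation}
The operators $W_\xi$ grow polynomially in $\xi$ with respect to the Schwartz seminorms. So $u_\gamma\mapsto W_\gamma$ makes $H$ a Fr\'echet module over $A_\sigma$.

\begin{theorem}[{Rieffel \cite[Section 3]{Rie}, see also \cite{Lue}}]\label{thm:rieffel}
For every lattice $\Gamma^*\subset V^*$ and every non-degenerate $\sigma$, the $A_\sigma$-module $H$ is finitely generated and projective.
\end{theorem}

By the open mapping theorem, $H$ is then a topological direct summand of some $A_\sigma^m$.

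\subsection{The functors}
For an $\Abf_2$-module $(E,D_E)$ put
\[
F_{12}E=\Wedge P_1\otimes H\hot E .
\]
For $\xi\in V^*_\CC$ let $\epsilon_j(\xi)$ be multiplication by the $(0,1)$-part of $\xi$ with respect to $I_j$. Here $\epsilon_1$ acts on the factor $\Wedge P_1$ and $\epsilon_2$ on the factor $E$. All these operators anticommute with each other and with $D_E$.

Let $P_1\subset\Abf_1$ act through $\epsilon_1$, and let $u_\gamma\in\Abf_1$ act by $W_\gamma\otimes u_\gamma$. As $\sigma+\beta_2=\beta_1$ and these operators grow polynomially, this defines a continuous action of $\Abf_1$. With dual bases $e_k$ of $V$ and $e^k$ of $V^*$, set
\begin{equation}\label{eq:D}
D=D_E+\theta,\qquad \theta=\sum_k(\epsilon_1-\epsilon_2)(e^k)\,\nabla_{e_k}.
\end{equation}
If $E$ is an $\Abf_2$-$\Cbf$-bimodule, for a generalized Dolbeault algebra $\Cbf$, then $\Cbf$ continues to act on the factor $E$.

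\begin{proposition}\label{prop:functor}
These formulas define a dg-functor $F_{12}$ from $\Abf_2$-$\Cbf$-bimodules to $\Abf_1$-$\Cbf$-bimodules. It is the tensor product over $\Abf_2$ with the bimodule $R_{12}=F_{12}\Abf_2$. This bimodule is cohesive, and $F_{12}$ preserves perfect bimodules.
\end{proposition}
\begin{proof}
By \eqref{eq:ccr} we have $[\theta,W_\gamma]=2\pi\ii(\epsilon_1-\epsilon_2)(\gamma)W_\gamma$, while $[D_E,u_\gamma]=2\pi\ii\,\epsilon_2(\gamma)u_\gamma$. Hence
\[
[D,W_\gamma\otimes u_\gamma]=2\pi\ii\,\epsilon_1(\gamma)\,W_\gamma\otimes u_\gamma .
\]
Together with $[D,\epsilon_1(\xi)]=0$, this is the Leibniz rule.

Next, $D^2=D_E^2+\theta^2$. By \eqref{eq:ccr}, $\theta^2$ is multiplication by an element of $\Wedge^2(P_1\oplus P_2)$. As a two-form on $V_1^{0,1}\oplus V_2^{0,1}$, this element is
\[
-2\pi\ii\,\omega(v_1-v_2,w_1-w_2)=2\pi\ii\,B_1(v_1,w_1)-2\pi\ii\,B_2(v_2,w_2),
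\]
where we used Lemma \ref{lem:key}. So $\theta^2$ removes the curvature of $\Abf_2$ and inserts that of $\Abf_1$. Thus $F_{12}E$ is a bimodule. The formulas show that $F_{12}E=R_{12}\hot_{\Abf_2}E$.

As a graded bimodule, $R_{12}=\Wedge P_1\otimes(H\hot A_{\beta_2})\otimes\Wedge P_2$. By Theorem \ref{thm:rieffel}, the middle factor is a direct summand of finitely many copies of $A_\sigma\hot A_{\beta_2}$. The latter is a free $A_{\beta_1}$-$A_{\beta_2}$-bimodule on $1\otimes 1$, because
\[
u_\gamma\,(1\otimes1)\,u_\delta=e^{\pi\ii\beta_2(\gamma,\delta)}\,u_\gamma\otimes u_{\gamma+\delta}.
\]
Hence $R_{12}$ is cohesive. The last claim follows from Proposition \ref{prop:finite}, since dg-functors preserve homotopy equivalences.
\end{proof}

Exchanging the presentations replaces $\sigma$ by $-\sigma$. We define $F_{21}$ using the coordinates $(a,-b)$, so that the situation is symmetric in the two indices. We denote the corresponding variable and operators by $t'$, $r'$, $W'$ and $\nabla'_v=r'(-\omega v)$.

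\subsection{Inversion}

\begin{proposition}\label{prop:inverse}
For every $\Abf_1$-$\Cbf$-bimodule $E$ there is a weak equivalence of bimodules
\[
\ev\colon F_{12}F_{21}E\longrightarrow E[-n],
\]
natural in $E$. If $E$ is perfect, it is a homotopy equivalence.
\end{proposition}
\begin{proof}
The second claim follows from the first and Proposition \ref{prop:functor}. Put
\[
K=F_{12}F_{21}E=\Wedge P_1\otimes\Wedge P_2\otimes\Scal(\RR^n_t\times\RR^n_{t'},E).
\]
Write $\epsilon_1$ and $\epsilon_2$ for multiplication in the two exterior algebras, and $\epsilon_E$ for the action of constant forms on $E$.

\emph{Step 1: $K$ is a Koszul complex.} Let $x=(q,p)$ be the coordinates on $V$ with $\xi(x)=a\cdot q+b\cdot p$, so that $\sigma\xi=(b,-a)$. The Wigner transform
\[
f\longmapsto\int_{\RR^n}f(\tfrac q2+y,\tfrac q2-y)\,e^{-2\pi\ii\,p\cdot y}\,dy
\]
is an isomorphism $\Scal(\RR^n\times\RR^n,E)\to\Scal(V,E)$. It turns $r(\xi)$ into $\pi\ii\,\xi(x)+\partial_{\sigma\xi}$ and $r'(\xi)$ into $\pi\ii\,\xi(x)-\partial_{\sigma\xi}$. In this picture
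\[
W_\gamma\otimes W'_\gamma=e^{2\pi\ii\gamma(x)},\qquad
\nabla_v=\partial_v+\pi\ii\,\omega(v,x),\qquad
\nabla'_v=\partial_v-\pi\ii\,\omega(v,x).
\]
Apply \eqref{eq:D} twice and use $\sum_k\omega(e_k,x)e^k=-\omega x$. This gives
\[
D=D_E+\sum_k(\epsilon_1-\epsilon_E)(e^k)\,\partial_{e_k}+2\pi\ii\,\epsilon_2(\omega x)+\ell,
\qquad \ell=-\pi\ii\,(\epsilon_1+\epsilon_E)(\omega x).
\]

Choose a basis $\zeta_1,\dots,\zeta_n$ of $P_2$ and write $2\pi\ii\,\epsilon_2(\omega x)=\sum_kz_k(x)\zeta_k$. The map $z\colon V\to\CC^n$ is a real linear isomorphism, since $\omega$ is invertible. Its complexification vanishes on $V_1^{0,1}$ by the first identity of Lemma \ref{lem:key}. So the $z_k$ are complex linear coordinates for $I_1$. With $\eta_k=(\epsilon_1-\epsilon_E)(d\bar z_k)$ we obtain
\begin{equation}\label{eq:koszul}
D=D_E+\kappa+\ell,\qquad
\kappa=\sum_{k=1}^n\Big(\eta_k\frac{\partial}{\partial\bar z_k}+z_k\zeta_k\Big).
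\end{equation}
The algebra $\Abf_1$ acts pointwise in $x$, by
\begin{equation}\label{eq:action}
\sum_\gamma f_\gamma u_\gamma\longmapsto\sum_\gamma f_\gamma\, e^{2\pi\ii\gamma(x)}u_\gamma,\qquad
d\bar z_k\longmapsto\epsilon_E(d\bar z_k)+\eta_k .
\end{equation}

\emph{Step 2: flat functions.} The functions vanishing to infinite order at $x=0$ form a sub-bimodule $K_\infty\subset K$. Let $\iota_k$ be the contraction on $\Wedge P_2$ dual to $\zeta_k$. Then $s=\sum_k\bar z_k\iota_k$ is a bimodule map of degree $-1$. It anticommutes with $D_E$ and $\ell$, so by \eqref{eq:koszul}
\[
[D,s]=|z|^2+\sum_k\eta_k\iota_k .
\]
The first term is invertible on $K_\infty$. The second is nilpotent and commutes with the first. So the closed map $[D,s]$ is invertible on $K_\infty$, and $s\,[D,s]^{-1}$ is a contraction of $K_\infty$.

\emph{Step 3: Taylor series.} Borel's lemma says that every formal power series $\sum_\alpha x^\alpha m_\alpha$ with coefficients in a Fr\'echet space is the Taylor series of a compactly supported smooth function. As in the scalar case, one takes $\sum_\alpha\chi(R_\alpha x)x^\alpha m_\alpha$, with a cutoff function $\chi$ and sufficiently large numbers $R_\alpha$. Thus
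\[
K/K_\infty=\Wedge P_1\otimes\Wedge P_2\otimes E[[z,\bar z]].
\]
By a triangular change of variables, we may use the $\eta_k$ as exterior generators in place of the $\epsilon_1(d\bar z_k)$. The operator $D_E$ and the actions of $\Abf_1$ and $\Cbf$ on $E$ graded commute with the $\eta_k$, so they still act on the factor $E$ alone.

Define the \emph{weight} of a monomial in
\[
Z=\CC[z,\bar z]\otimes\Wedge[\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n]
\]
as its total degree in $z,\bar z,\eta$ plus the number of $\zeta_k$ which it does \emph{not} contain. The weight spaces $Z_w$ are finite-dimensional and preserved by $\kappa$. The complex $(Z,\kappa)$ is the tensor product of the polynomial de Rham complex in $\bar z$ and the Koszul complex of $z_1,\dots,z_n$. Its cohomology is therefore $Z_0=\CC\,\zeta_1\cdots\zeta_n=\CC[-n]$, and $Z_w$ is contractible for $w>0$.

Now filter
\[
K/K_\infty=\prod_{w\geq0}Z_w\otimes E
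\]
by the subspaces $\Phi^w$ of elements of weight at least $w$. The term $\ell$ is linear in $x$, so it raises the weight. Up to terms raising the weight, \eqref{eq:action} is the action of $\Abf_1$ on $E$. Hence the $\Phi^w$ are sub-bimodules, and $\Phi^w/\Phi^{w+1}$ is the tensor product of the complex $(Z_w,\kappa)$ with the bimodule $E$. It is contractible for $w>0$.

Let $\ev$ be the projection $K\to\Phi^0/\Phi^1=E[-n]$. It is continuous, surjective and natural in $E$, and its kernel is an extension of $\Phi^1$ by $K_\infty$. Let $X$ be a cohesive bimodule. Then $\Hom(X,K_\infty)$ is acyclic by Step 2. The complex
\[
\Hom(X,\Phi^1)=\varprojlim_w\Hom(X,\Phi^1/\Phi^w)
\]
is the limit of a tower of surjections between acyclic complexes, so it is acyclic too. As $\Hom(X,-)$ is exact, $\Hom(X,\ev)$ is a quasi-isomorphism.
\end{proof}

\section{Well-definedness of the derived category}\label{sec:main}

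In this section we drop the transversality assumption by composing two of the functors above.

\begin{theorem}\label{thm:main}
Let $\Jcal$ be a translation invariant GC structure on $V/\Gamma$. The algebras $\Abf_1$, $\Abf_2$ of any two presentations of $\Jcal$ are cohesive Morita equivalent, and $\Pcal_{\Abf_1}$, $\Pcal_{\Abf_2}$ are $A_\infty$-quasi-equivalent. Hence for $\Jcal$ of even cotype, $\Dcal(\Jcal)$ is well-defined up to $A_\infty$-quasi-equivalence.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:third} there is a presentation transverse to both given ones. Call its algebra $\Abf_0$, and put $F=F_{10}F_{02}$ and $F'=F_{20}F_{01}$. These dg-functors preserve perfect modules and bimodules, and they commute with shifts. Proposition \ref{prop:inverse} gives natural maps
\begin{equation}\label{eq:composite}
FF'E=F_{10}(F_{02}F_{20})F_{01}E\xrightarrow{\ F_{10}(\ev)\ }F_{10}F_{01}E[-n]\xrightarrow{\ \ev\ }E[-2n],
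\end{equation}
and likewise for $F'F$.

First take for $E$ the bimodule $\Abf_1$. Then $F_{01}E=R_{01}$ is cohesive, so the first map in \eqref{eq:composite} is a homotopy equivalence. The second is a weak equivalence. By Proposition \ref{prop:finite} there are cohesive bimodules
\[
R\simeq R_{10}\hot_{\Abf_0}R_{02},\qquad S\simeq R_{20}\hot_{\Abf_0}R_{01}[2n].
\]
The bimodule $R\hot_{\Abf_2}S\simeq FF'\Abf_1[2n]$ is perfect, by the same proposition, and maps to $\Abf_1$ by a weak equivalence. Any cohesive bimodule homotopy equivalent to it is therefore a diagonal, that is, $R\hot_{\Abf_2}S\simeq\Delta_{\Abf_1}$. By symmetry $S\hot_{\Abf_1}R\simeq\Delta_{\Abf_2}$. This proves cohesive Morita equivalence.

Next take for $E$ a perfect module. Then both maps in \eqref{eq:composite} are homotopy equivalences, and the same holds for $F'F$. So $F$ induces an equivalence between the homotopy categories of perfect modules. Since it commutes with shifts, it is a quasi-equivalence of the dg-categories of perfect modules. The inclusion of $\Pcal_{\Abf_j}$ into the perfect $\Abf_j$-modules is a quasi-equivalence by definition. Over a field, every quasi-equivalence has an $A_\infty$-quasi-inverse \cite[Theorem 2.9]{Sei}. We thus obtain an $A_\infty$-quasi-equivalence $\Pcal_{\Abf_2}\to\Pcal_{\Abf_1}$.

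Finally, if $\Jcal$ has even cotype then a presentation exists, by Lemma \ref{lem:exist}.
\end{proof}

\begin{remark}\label{rem:diagonal}
The proof exhibits the diagonal as $\Delta_{\Abf_1}\simeq R_{10}\hot_{\Abf_0}R_{01}[n]$. By Proposition \ref{prop:inverse}, $\Delta_{\Abf_1}\hot_{\Abf_1}E\simeq E$ naturally for every cohesive module or bimodule $E$. So $\Delta_{\Abf_1}$ represents the identity functor. If $\Delta'$ is any cohesive bimodule which is a unit, up to homotopy, for the tensor product of cohesive bimodules, then
\[
\Delta'\simeq\Delta_{\Abf_1}\hot_{\Abf_1}\Delta'\simeq\Delta_{\Abf_1}.
\]
The Morita equivalence therefore does not depend on how the identity kernel is constructed.
\end{remark}

\end{document}
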